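\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Analytic Correlation Functions in the Brownian Loop Soup\\ on Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the correlation functions of the layering operators of the Brownian Loop Soup are real analytic in the insertion points and in the moduli, at every intensity and on every compact Riemann surface, with or without boundary. More generally, the mass that Werner's measure on self-avoiding loops gives to any set of essential isotopy classes is a real analytic function on Teichm\"uller space. The proof uses no exact formula for the correlators and no differential equation. It derives analyticity from local conformal invariance and from the fact that a self-avoiding loop is exponentially unlikely to fill a region. As applications, we construct a local stress-energy tensor that obeys the conformal Ward identity on every surface, and we show that the layering model is not reflection positive at any intensity.
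\end{abstract}

\section{Introduction}

\subsection{The soup of outer boundaries}

Draw a random loop on a surface. Now cut a tiny disk out of the surface and sew it back slightly askew. The conformal structure has changed, but if the law of the loop is locally conformally invariant, a loop that misses the disk cannot tell. Do the same to a great many disks at once, and a self-avoiding loop will still miss most of them. We will see that this forces correlation functions to be analytic.

Our loops come from the Brownian Loop Soup (BLS) \cite{LW}, the Poisson collection of Brownian loops with intensity measure $\lambda\mu^{loop}$. The layering operators of Camia, Gandolfi and Kleban \cite{CGK} count, with random signs, the loops that cover a point. They therefore see only the outer boundary of each loop. Werner \cite{W} showed that the measure on these boundaries makes sense on any Riemann surface. We use the following results of his.

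\begin{itemize}
\item[(W1)] Every Riemann surface $S$ carries a $\sigma$-finite measure $\mu_S$ on simple loops. These measures are invariant under conformal maps, and for open $S'\subset S$ the restriction of $\mu_S$ to loops in $S'$ is $\mu_{S'}$. On the unit disk, the measure is the image of $\mu^{loop}$ under taking the outer boundary. In particular, almost no loop passes through a given point.
\item[(W2)] If $z\in D'\subset D$ with $D',D\subsetneq\C$ simply connected, the loops in $D$ that surround $z$ and are not contained in $D'$ have mass $\frac15\log(r/r')$, where $r,r'$ are the conformal radii of $D,D'$ seen from $z$. (For the constant $\frac15$, see the appendix of \cite{CGK}.)
\item[(W3)] The loops that go around an annulus whose core geodesic has hyperbolic length $\ell\ge\ell_0>0$ have mass at most $C(\ell_0)e^{-\ell/2}$. (The true exponent is $5/8$.)
\end{itemize}

\subsection{Motivation}

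The layering operators were introduced to repair a defect of the disk model of eternal inflation \cite{FK}, whose 4-point function is not smooth when the four points become concyclic. In \cite{CGK} the defect was attributed to the lack of \emph{local} conformal invariance, and the BLS was expected to be free of it. That paper proved conformal covariance. It left open whether the $n$-point functions are analytic, what the stress-energy tensor is, and whether the theory is reflection positive or modular invariant.

Progress since then has come mostly from exact solutions in the simplest topologies. The 4-point function in the plane was obtained in \cite{CFGK1} from a formula predicted by Gamsa and Cardy \cite{GC}. The half-plane 2-point formula was proved in \cite{HWZ}, and the mass of loops around an annulus was computed in \cite{ARS}. Baverez and Jego \cite{BJ} built Virasoro representations from SLE loop measures on the sphere; see \cite{JSW} for an application to 2-point functions in the disk. On general surfaces, the Brownian mass of a free homotopy class is explicit \cite{WX}, but that formula does not apply to self-avoiding loops. Dub\'edat \cite{D2} obtained smoothness of chordal SLE partition functions from the hypoelliptic equation at the boundary point where the curve grows. A loop has no such point. We know of no earlier regularity result for Werner's measure on a general surface, although analytic dependence on the moduli is a basic premise of conformal field theory (CFT) in higher genus \cite{FS}.

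Regularity is also the obstacle in constructing the stress-energy tensor. Doyon, Riva and Cardy \cite{DRC} identified it with the spin-2 component of the event that a curve meets a small slit, and we use their definition. Doyon's extension to loop ensembles \cite{Doy} takes differentiability as a hypothesis. For the BLS, a stress-energy tensor was proposed in \cite{CFGK2}. As for reflection positivity, it was argued in \cite{CFGK1,FoK} from the value $c=2\lambda$ of the central charge that it fails for generic $\lambda<1/2$. That argument says nothing at larger intensities. (For occupation fields, see \cite{LJ}.)

\subsection{Correlation functions on a Riemann surface}\label{defsec}

Let $X$ be a compact connected Riemann surface, possibly with boundary, with distinct interior marked points $\bz=(z_1,\dots,z_n)$ and local coordinates $\zeta_j$ centered at them. Loops stay in the interior of $X$.

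\paragraph{Masses of isotopy classes:} A \emph{weight} is a bounded function $f$ of the isotopy class of a simple loop in $X\setminus\bz$ that vanishes on contractible loops. Write $f_j$ for its value on a small loop around $z_j$. The renormalized mass of $f$ is
\begin{equation}\label{mass}
\M_f=\int 1\big\{\gamma\not\subset\{|\zeta_j|<\delta\}\text{ for all }j\big\}\,f(\gamma)\,d\mu_X(\gamma)+\frac15\sum_jf_j\log\delta .
\end{equation}
We will see in \eqref{finite} that the integral converges. By (W2), $\M_f$ does not depend on the small cutoff $\delta$, and replacing $\zeta_j$ by $\zeta_j'$ adds $\frac15f_j\log|d\zeta_j'/d\zeta_j|(z_j)$ to it.

\paragraph{Layering operators:} Take a Poisson collection of loops with intensity measure $\lambda\mu_X$ and orient each loop by a fair coin toss. Discard the loops contained in one of the disks $\{|\zeta_j|<\delta\}$, and write $\la\cdot\ra_\delta$ for the expectation. Let $\chi:H_1(X\setminus\bz,\Z)\to U(1)$ be a character, equal to $e^{i\beta_j}$ on a small positive loop around $z_j$, and set $\V=\prod_\gamma\chi(\gamma)$. With $\Delta_j=\frac{\lambda}{10}(1-\cos\beta_j)$, the exponential formula for Poisson processes gives
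\begin{equation}\label{phi}
\phi_X:=\prod_j\delta^{-2\Delta_j}\,\la\V\ra_\delta=e^{-\lambda\M_f},\qquad f=1-\re\chi .
\end{equation}
On the disk and on the sphere, the orientation plays the role of the random sign of \cite{CGK}. There $\phi_X$ is their $n$-point function $\la\prod_je^{i\beta_jN_\ell(z_j)}\ra$, up to a constant factor coming from the shape of the cutoff. On a closed surface, a character with given $\beta_j$ exists exactly when the charge conservation condition $\sum_j\beta_j\in2\pi\Z$ holds. In higher genus, $\chi$ also twists the layering number around the handles.

\bigskip
Sections \ref{deform}--\ref{analytic} prove analyticity, and Sections \ref{stress} and \ref{rp} contain the applications. The two probabilistic lemmas on which everything rests are in the appendix, Section \ref{appendix}. The statements alone can be found in Section \ref{sum}.

\section{Summary and results}\label{sum}

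We establish the following, for every $X$, every $n$ and every $\lambda>0$.

\begin{itemize}
\item Take any set of isotopy classes of simple loops, none of which bounds a disk containing at most one marked point. Its mass under $\mu_X$ is finite and is a real analytic function on Teichm\"uller space (Theorem \ref{main}).

\item The layering correlators $\phi_X$ are real analytic, jointly in the distinct points $z_j$ and in the moduli of $X$ (Theorem \ref{main}). For example, on the torus with no insertions they form a family of real analytic twisted partition functions, which $SL_2(\Z)$ permutes through its action on $\chi$.

\item The spin-2 component of the number of loops meeting a small slit at $w$ converges, inside correlators, to a field $T(w)$. This field is holomorphic, generates the deformations of the complex structure, and satisfies
\[
\la T(w)\V\ra=\frac{\Delta_j\,\phi_X}{(w-z_j)^2}+\frac{\partial_{z_j}\phi_X}{w-z_j}+O(1)\qquad\text{as }w\to z_j
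\]
(Theorem \ref{ward}).

\item The layering model on the sphere is not reflection positive (Theorem \ref{notrp}).
\end{itemize}

\paragraph{The mechanism:} We perturb the complex structure independently in $N$ small disks, whose total area stays bounded below as $N\to\infty$. Each disk moves the surface by about $1/N$ in Teichm\"uller space. Except for a mass of order $e^{-N}$, a loop misses half of the disks, and by (W1) its mass does not depend on the perturbations in those. An oscillation of frequency about $N$ on Teichm\"uller space, on the other hand, feels most of the disks. Such oscillations must therefore have exponentially small amplitude, and this is analyticity.

\paragraph{Open questions:}
\begin{itemize}
\item We do not prove a sewing axiom or an operator product expansion. We also treat only one insertion of $T$, so we do not derive $c=2\lambda$.
\item Our criterion for analyticity, Theorem \ref{criterion}, does not refer to any particular model. We expect it to apply to critical percolation and, once the conformal anomaly is accounted for, to SLE loops with other values of $\kappa$. We have not verified this.
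\end{itemize}

\section{Deformations of the complex structure}\label{deform}

From now on $|f|\le1$ and $n\ge4$. The second assumption is harmless, since we may add marked points that $f$ ignores, and forgetting them is an analytic submersion of Teichm\"uller spaces.

Fix disjoint closed disks in the interior of $X$: the closures of $V_j=\{|\zeta_j|<1\}$, a disk $V=\{|\zeta|\le2\}$ centered at an unmarked point $w$, and one more coordinate disk $U$. We rescale the coordinates if necessary. Put $D_\eps=\{|\zeta|\le\eps\}\subset V$ for $0<\eps\le1/8$. Let $\E$ be the set of simple loops that are non-contractible in $X\setminus\bz$ and are not contained in any $V_j$, so that $\M_f=\int_\E f\,d\mu_X$. Unless stated otherwise, the positive constants $c,C,K$ depend only on these fixed data.

\subsection{Coordinates on Teichm\"uller space}

Let $\T$ be the Teichm\"uller space of $(X,\bz)$, where isotopies fix $\bz$ but may move boundary points. A Beltrami coefficient $\nu$ with $\|\nu\|_\infty<1$ defines a new complex structure $X^\nu$ on the same topological surface. We write $\mu_\nu$ for its loop measure. We call $\nu$ \emph{admissible} if $\|\nu\|_\infty\le1/2$ and $\nu=0$ on every $V_j$.

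Let $Q$ be the real vector space of holomorphic quadratic differentials on $X\setminus\bz$ that have at most simple poles at $\bz$ and are real along the boundary. Consider the Schottky double of $X$ (two mirror copies if $X$ is closed), with one Beltrami coefficient $\nu$ on $X$ and another, $\tilde\nu$, on its mirror image. The Bers embedding of the double \cite{Ahl,Nag} is a holomorphic map $(\nu,\tilde\nu)\mapsto\mathcal B(\nu,\tilde\nu)\in Q^*\otimes\C$, defined for $\|\nu\|_\infty,\|\tilde\nu\|_\infty<1$, with
\begin{equation}\label{bers}
|\mathcal B(\varphi)|\le6\|\varphi\|_{L^1},\qquad
\mathcal B(\varphi)=\int_X\nu\varphi+\int_X\tilde\nu\bar\varphi+\text{terms of order}\ge2 .
\end{equation}
The map $[X^\nu]\mapsto\mathcal B(\nu,\bar\nu)\in Q^*$ is a global real analytic chart of $\T$. It will matter that the bound in \eqref{bers}, which is Nehari's, does not depend on the surface.

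Let $\rho_j|d\zeta_j|$ be the value at $z_j$ of the complete hyperbolic metric on the interior of $X$ with the \emph{other} marked points removed. Then
\begin{equation}\label{F}
F_f=\M_f+\frac15\sum_jf_j\log\rho_j
\end{equation}
does not depend on the local coordinates, and by (W1) it is a function on $\T$.

The second term of \eqref{F} is easy to control. Uniformize the surface that defines $\rho_j$ by the upper half-plane, with $i$ lying over $z_j$. For admissible $\nu,\tilde\nu$, let $\Phi$ be the normalized quasiconformal map of the sphere whose Beltrami coefficient is the lift of $\nu$ in the upper half-plane and the mirrored lift of $\tilde\nu$ in the lower. The quantity
\[
-\frac{4\,\Phi'(i)\,\Phi'(-i)}{(\Phi(i)-\Phi(-i))^2}
\]
is holomorphic in $(\nu,\tilde\nu)$ by the Ahlfors--Bers theorem, and it equals $\rho_j(\nu)^2/\rho_j(0)^2$ when $\tilde\nu=\bar\nu$. The maps $\Phi$ form a compact family and are conformal on fixed disks around $\pm i$, so its modulus is bounded above and below. By the Borel--Carath\'eodory inequality,
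\begin{equation}\label{rho}
\log\rho_j\text{ has a bounded holomorphic extension to admissible }\nu,\tilde\nu\text{ of norm}<1/4.
\end{equation}
This bound holds uniformly for the surfaces $X_\eps$ obtained by removing the interior of $D_\eps$ from $X$. Indeed, their hyperbolic metrics on $V_j$ lie between those of the original surface and of $V_j$ itself.

\subsection{Boxes}\label{boxes}

A \emph{box} of depth $M$ in a hyperbolic surface is a closed topological disk $B$ together with a smaller closed disk, its \emph{core}, and a conformal identification of $B$ minus the core with $\{4^{-M}<|z|\le1\}$. Its \emph{rings} are $R_i=\{4^{-i}<|z|<4^{1-i}\}$ for $1\le i\le M$, and the \emph{middle circle} of $R_i$ is $\{|z|=2\cdot4^{-i}\}$. The box is \emph{$\kappa$-regular} if its lifts to the universal cover have hyperbolic diameter at most $1/\kappa$, and the middle circle of $R_1$ is at distance at least $\kappa$ from $\partial R_1$.

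Cap each boundary circle of $X$ with a disk to obtain a closed surface $\hat X$, and extend Beltrami coefficients by zero. Fix a piecewise smooth triangulation of $\hat X$ whose vertices include the $z_j$ and two points in each cap, but no point of $V$. We arrange that one face $U_1\subset U$ is an equilateral triangle, of side $1$, in the coordinate of $U$. We also fix a closed disk $U_0\subset U\setminus U_1$. The triangulation identifies $\hat X$ quasiconformally with a surface glued from equilateral triangles, and the identification can be taken to be a similarity on $U_1$.

For $q\ge1$, subdivide each equilateral triangle into $N=q^2$ congruent ones, and let $S_q$ be $\hat X$ minus all the vertices. In each of the $N$ small triangles in $U_1$, place the concentric round box $B_k$ of radius $1/(4q)$ and depth $M$. Its core $C_k$ is a disk of area $\pi16^{-M-1}/N$.

Lemma \ref{second} shows that $M$ can be fixed, once and for all, so that for all admissible $\nu$, all $\eps$ and all $q$,
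\begin{align}
\mu_\nu(\E)&\le K,\label{finite}\\
\mu_\nu(\gamma\in\E:\gamma\text{ meets }D_\eps)&\le K\eps^{c}&&\text{if $\nu=0$ on $\{\eps<|\zeta|<\tfrac12\}$},\label{onepoint}\\
\mu_\nu(\gamma\in\E:\gamma\text{ meets at least $N/2$ cores})&\le Ke^{-N}&&\text{if $\nu=0$ on $\textstyle\bigcup_k(B_k\setminus C_k)$}.\label{many}
\end{align}

\section{A criterion for analyticity}

This section contains no probability. The criterion says that a function is analytic if, when its argument is moved by many small parameters, it splits into pieces each of which ignores half of them. We test the function against Gaussian wave packets, as in the theory of the Fourier--Bros--Iagolnitzer transform, and the inversion formula in the last step is Lebeau's (see \cite{Sj} for this circle of ideas).

Let $P_N$ be the set of $(x,\tau,\tilde\tau)\in\C^d\times\C^N\times\C^N$ with $|x|,\|\tau\|_\infty,\|\tilde\tau\|_\infty<1$. Call a point of $P_N$ \emph{real} if $x\in\R^d$ and $\tilde\tau=\bar\tau$. Dot products are bilinear.

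\begin{theorem}\label{criterion}
Let $F$ be a continuous function on an open set $\Omega\subset\R^d$, and let $C_0\ge1$ and $c_0,N_0,K>0$. Suppose that for every perfect square $N\ge N_0$ there are holomorphic maps $\Psi:P_N\to\C^d$ and $a:P_N\to\C$, with $|\Psi|\le C_0$ and $|a|\le K$, such that $\Psi$ sends real points into $\Omega$ and the following hold.
\begin{enumerate}
\item[(i)] Up to terms of order at least two, $\Psi=x+\sum_k(\tau_kv_k+\tilde\tau_k\bar v_k)$, where $|v_k|\le C_0/N$ and
\[
\sum_{k\in A}|\xi\cdot v_k|\ge c_0|\xi|\qquad\text{for all }\xi\in\R^d\text{ and all }A\subset\{1,\dots,N\}\text{ with }|A|\ge N/2 .
\]
\item[(ii)] At real points, $F\circ\Psi=a+\sum_{A\subset\{1,\dots,N\}}F_A$, where $F_A$ is measurable and does not depend on $(\tau_k)_{k\in A}$, and
\[
\sum_A|F_A|\le K,\qquad\sum_{|A|<N/2}|F_A|\le Ke^{-N}.
\]
\end{enumerate}
Then $F$ extends holomorphically to $\{y\in\C^d:|y|<c\}$ and is bounded there by $CK$. The constants $c,C>0$ depend only on $d,C_0,c_0,N_0$.
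\end{theorem}

\noindent{\bf Proof.}
All constants in this proof depend only on $d,C_0,c_0,N_0$. Let $\sigma>0$ be small, to be fixed below. Substitute $\tau_k=\sigma e^{iu_k}$ and $\tilde\tau_k=\sigma e^{-iu_k}$, and consider $|x|<10C_0\sigma$ and $|\im u_k|<1$. Cauchy estimates along complex lines in $P_N$ give
\begin{equation}\label{taylor}
\Psi(x,u)=x+\sigma\sum_k(e^{iu_k}v_k+e^{-iu_k}\bar v_k)+\Psi_2(x,u),\qquad|\Psi_2|\le C\sigma^2,\qquad|\partial_x\Psi-\mathrm{Id}|\le C\sigma,
\end{equation}
with $C$ independent of $\sigma$. For real $u$, the map $\Psi(\cdot,u)$ is therefore a diffeomorphism from the real ball $\{|x|<10C_0\sigma\}$ onto a set $\Omega_u$ containing $O=\{|y|<5C_0\sigma\}$. Its Jacobian $J(x,u)$ is positive there, and is bounded and holomorphic for complex $u$. By (ii), $|F|\le2K$ on $\Omega_u$.

Let $\omega>0$, let $y_0,\xi\in\R^d$ satisfy $|y_0|\le\sigma$ and $\omega/2\le|\xi|\le2\omega$, and let $P$ be an affine function with coefficients of modulus at most $2$. Define the wave packet
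\[
g(y)=P(y)\exp\big(-i\xi\cdot y-\omega\,(y-y_0)\cdot(y-y_0)\big).
\]
We claim that
\begin{equation}\label{packet}
\Big|\int_OF(y)g(y)\,dy\Big|\le CKe^{-c\omega}.
\end{equation}
We may assume that $\omega$ is large, and choose a perfect square $N\ge N_0$ with $\omega\sigma\le N\le2\omega\sigma$.

\medskip\noindent\emph{Step 1: averaging over half of the phases.}
Let $|A|\ge N/2$, fix real $x$ and real $(u_k)_{k\notin A}$, and let $E_A$ denote the average over $(u_k)_{k\in A}\in(\R/2\pi\Z)^A$. We show that
\begin{equation}\label{osc}
\big|E_A[H\,g(\Psi)]\big|\le Ce^{-c\omega}\sup|H|
\end{equation}
for every $H$ that is periodic and holomorphic in $\{|\im u_k|<1\}$.

Write $\xi\cdot v_k=b_ke^{i\theta_k}$ with $b_k\ge0$. The sum in \eqref{taylor} contributes $2\sigma\sum_kb_k\cos(u_k+\theta_k)$ to $\xi\cdot\Psi$. For each $k\in A$, move the contour to $u_k=s_k+i\eta\sin(s_k+\theta_k)$, where $s_k$ is real and $0<\eta\le1/(4C_0)$. On the new contour,
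\[
\im\cos(u_k+\theta_k)=-\sin(s_k+\theta_k)\sinh\big(\eta\sin(s_k+\theta_k)\big)\le-\eta\sin^2(s_k+\theta_k).
\]
Since $\Psi_2$ is real for real $u$, a Cauchy estimate gives $|\im\Psi_2|\le C\sigma^2\eta$. Hence also $|\im\Psi|\le C\sigma\eta$, and the Gaussian factor of $g$ has modulus at most $e^{C\omega\sigma^2\eta^2}$. Altogether,
\[
|g(\Psi)|\le Ce^{C\omega\sigma^2\eta}\prod_{k\in A}e^{-t_k\sin^2(s_k+\theta_k)},\qquad t_k=2\sigma\eta b_k\le4\eta C_0\le1 .
\]
The factor $\prod_k|du_k/ds_k|$ is at most $e^{N\eta^2/2}\le e^{\omega\sigma\eta^2}$. For $0\le t\le1$, the average of $e^{-t\sin^2s}$ over $s$ is at most $1-t/4\le e^{-t/4}$. Finally, $\sum_{k\in A}t_k\ge\omega\sigma\eta c_0$ by (i). So the left side of \eqref{osc} is at most
\[
C\sup|H|\,\exp\big(-\omega\sigma\eta\,(c_0/4-\eta-C\sigma)\big),
\]
with $C$ independent of $\sigma$ and $\eta$. Fixing $\eta$ and $\sigma$ small enough proves \eqref{osc}.

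\medskip\noindent\emph{Step 2: proof of \eqref{packet}.}
Replacing $O$ by $\Omega_u$ changes the integral by at most $CKe^{-\omega\sigma^2}$. Substitute $y=\Psi(x,u)$ and take the average $E$ over all real $u$. By (ii), it remains to bound
\[
\int E\Big[\Big(a+\sum_AF_A\Big)\,J\,g(\Psi)\Big]\,dx .
\]
The terms with $|A|<N/2$ contribute at most $CKe^{-N}$. For the term $a$, use \eqref{osc} with $H=aJ$ and all $N$ phases. For $|A|\ge N/2$, the function $F_A$ can be taken out of $E_A$, and \eqref{osc} with $H=J$ bounds the term by $Ce^{-c\omega}\int E|F_A|\,dx$. Summing over $A$ and using $\sum_A|F_A|\le K$ gives \eqref{packet}.

\medskip\noindent\emph{Step 3: inversion.}
Let $G=F1_O$ and
\[
k_\omega(y)=(2\pi)^{-d}e^{-\omega\,y\cdot y}\int_{|\xi|\le\omega}e^{i\xi\cdot y}\,d\xi .
\]
The Fourier transform of $k_\omega$ is the indicator of the ball of radius $\omega$, convolved with a Gaussian probability density of variance $2\omega$. It lies in $[0,1]$ and tends to $1$ pointwise, so $G*k_\omega\to G$ in $L^2$ as $\omega\to\infty$. Since $-(y\cdot y)e^{i\xi\cdot y}=\Delta_\xi e^{i\xi\cdot y}$, the divergence theorem gives
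\[
\partial_\omega k_\omega(y)=(2\pi)^{-d}e^{-\omega\,y\cdot y}\int_{|\xi|=\omega}\Big(1+\frac{i\,\xi\cdot y}{\omega}\Big)e^{i\xi\cdot y}\,dS(\xi).
\]
Evaluate the entire function $G*\partial_\omega k_\omega$ at $y_0+iy_1$, where $|y_0|\le\sigma$ and $|y_1|\le1/4$. For each $\xi$ we obtain an integral of the form \eqref{packet}, with frequency $\xi-2\omega y_1$, times a factor of modulus at most $e^{2\omega|y_1|}$. Hence
\[
|G*\partial_\omega k_\omega(y_0+iy_1)|\le CK\omega^{d-1}e^{-c\omega+2\omega|y_1|}.
\]
As $k_0=0$, integrating in $\omega$ shows that $G*k_\omega$ converges uniformly on a complex ball around $0$ to a holomorphic function bounded by $CK$. On the real ball the limit equals $F$ almost everywhere, and so everywhere by continuity. \fbox{}

\section{Analyticity of the $n$-point functions}\label{analytic}

\begin{theorem}\label{main}
For every weight $f$, the function $F_f$ is real analytic on $\T$. In particular:
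\begin{enumerate}
\item[(a)] If $f_j=0$ for all $j$, then $\int f\,d\mu_X$ is finite and real analytic on $\T$.
\item[(b)] For every $\lambda>0$ and every character $\chi$, the normalized correlator $\phi_X\prod_j\rho_j^{-2\Delta_j}$ is real analytic on $\T$. On a fixed surface, $\phi_X$ is real analytic in the distinct points $z_1,\dots,z_n$.
\end{enumerate}
\end{theorem}

We will deduce the theorem from a lemma that also covers the surfaces $X_\eps$ with a small hole, since these are needed in Section \ref{stress}. Put $L=\log(1/\eps)$, and include the case without a hole by setting $X_0=X$, $D_0=\emptyset$ and $L=1$ when $\eps=0$. The weight $f$ is also a weight on $X_\eps$. Give the space $Q_\eps$ of quadratic differentials of $X_\eps$ the inner product $2\re\int_{U_0}\varphi\bar\psi$, computed in the coordinate of $U$. Choose an orthonormal basis $\varphi_1,\dots,\varphi_d$, and use $y_l=\mathcal B(\varphi_l)$ as coordinates on the Teichm\"uller space of $X_\eps$.

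\begin{lemma}\label{uniform}
For all $0\le\eps\le1/8$, the function $F_f$ of the surface $X_\eps$ extends holomorphically to $\{y\in\C^d:|y|<c/L\}$ and is bounded there by $C$. The constants do not depend on $\eps$.
\end{lemma}

\noindent{\bf Proof.}
\emph{Continuity.} We first show that $F_f$ is continuous at the point $X$ of $\T$. Since $X$ is arbitrary, this gives continuity everywhere, and for every surface. If $\nu$ is admissible and supported in a disk $D_r$, then $\mu_\nu$ and $\mu_X$ agree on loops that miss $D_r$. By \eqref{onepoint}, $\M_f$ changes by at most $2Kr^c$, and by \eqref{rho} the $\rho_j$ depend continuously on $\nu$. No nonzero element of $Q$ vanishes on $D_r$, so by \eqref{bers} the map $\nu\mapsto[X^\nu]$ on such coefficients is a submersion at $0$. Thus arbitrarily small such $\nu$ cover a neighborhood of $X$. Letting $r\to0$ proves continuity.

\medskip\noindent\emph{Quadratic differentials.} We claim that the unit vectors $\varphi$ of all the spaces $Q_\eps$ satisfy
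\begin{equation}\label{L1}
\|\varphi\|_{L^1(X_\eps)}\le CL,
\end{equation}
and that their restrictions to $U$ form a normal family with no identically zero limit. For $\eps=0$ this is clear.

For $\eps>0$, normalize $\varphi$ for the moment to have $L^1$ norm $1$ on $X'=X\setminus\{|\zeta|<1/2\}$. In $V$, write $\varphi=h(\zeta)\zeta^{-2}d\zeta^2$. The function $h$ is real on $|\zeta|=\eps$. By Schwarz reflection and the maximum principle, $|h|\le\max_{|\zeta|=1}|h|\le C$ on $\eps\le|\zeta|\le1$. This gives \eqref{L1} in the present normalization. It also shows that every sequence of such differentials has a subsequence converging in $L^1(X')$, and uniformly near $U$, to a holomorphic differential of norm $1$. The limit cannot vanish identically on $U_0$. The two normalizations are therefore uniformly equivalent, and the claim follows.

\medskip\noindent\emph{The map $\Psi$.} Let $s=s_0/L$. For $(x,\tau,\tilde\tau)\in P_N$ define, in the coordinate of $U$,
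\[
\nu=s\Big(\sum_lx_l\bar\varphi_l1_{U_0}+\sum_k\tau_k1_{C_k}\Big),\qquad
\tilde\nu=s\Big(\sum_lx_l\varphi_l1_{U_0}+\sum_k\tilde\tau_k1_{C_k}\Big).
\]
Choose the constant $s_0$ so small that these have norm less than $1/4$. We apply Theorem \ref{criterion} to the function $y\mapsto F_f(sy)$, with $\Psi=s^{-1}(\mathcal B(\nu,\tilde\nu)(\varphi_l))_{l\le d}$.

By \eqref{bers} and the mean value property, the linear part of $\Psi$ has the form required in (i), with
\[
v_k=\frac{\pi16^{-M-1}}{N}\big(\varphi_l(c_k)\big)_{l\le d},\qquad c_k\text{ the center of }C_k .
\]
Thus $|v_k|\le C/N$. By \eqref{bers}, \eqref{L1} and the Schwarz lemma, the rest of $\Psi$ is at most $s^{-1}CLs^2\le C$. So $\Psi$ is bounded uniformly in $N$ and $\eps$.

By the claim, there is $c>0$ such that every unit vector $\varphi$ has $|\varphi|\ge2c$ on a subset of $U_1$ with at least $3/4$ of its area. By equicontinuity, once $N\ge N_0$ we have $|\varphi(c_k)|\ge c$ for at least $3N/4$ indices $k$. A set $A$ with $|A|\ge N/2$ contains at least $N/4$ of these indices. Taking $\varphi=\sum_l\xi_l\varphi_l$ with $|\xi|=1$ proves (i), with $c_0$ independent of $N$ and $\eps$.

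\medskip\noindent\emph{The decomposition.} Let $a=\frac15\sum_jf_j\log\rho_j$, extended holomorphically by \eqref{rho}. At real points, let $F_A$ be the integral of $f$ against $\mu_\nu$ over the loops of $\E$ that miss $D_\eps$, miss the cores $C_k$ with $k\in A$, and meet all the other cores. Then $F_f(s\Psi)=a+\sum_AF_A$.

The loops that contribute to $F_A$ lie in the open subsurface obtained by removing the cores $C_k$ with $k\in A$. Its complex structure does not depend on $(\tau_k)_{k\in A}$, so by (W1) neither does $F_A$. The function $F_A$ is measurable, because on each annular region $\mu_\nu$ is the pullback of the planar measure by a solution of the Beltrami equation, which depends continuously on $\nu$. The two bounds in (ii) are \eqref{finite} and \eqref{many}. Theorem \ref{criterion} now gives the lemma. \fbox{}

\bigskip\noindent{\bf Proof of Theorem \ref{main}.}
The case $\eps=0$ of the lemma shows that $F_f$ is analytic near $X$, which is an arbitrary point of $\T$. Part (a) is a special case. For (b), equations \eqref{phi} and \eqref{F} give $\phi_X\prod_j\rho_j^{-2\Delta_j}=e^{-\lambda F_f}$. Small displacements of the points $z_j$ are realized by quasiconformal maps that are translations near the $z_j$. Their Beltrami coefficients can be taken to be admissible and to depend analytically on the displacements, so the last statement follows from \eqref{bers} and \eqref{rho}. \fbox{}

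\section{The stress-energy tensor}\label{stress}

Let $\Sigma_{\eps,\theta}$ be the slit $[-2\eps e^{i\theta},2\eps e^{i\theta}]$ in the coordinate $\zeta$ centered at $w$. Let $\mathcal N_{\eps,\theta}$ be the number of loops of the soup that meet it and have diameter at least $\delta$ in some fixed smooth metric. This number has finite mean. For loops in $\E$ this is \eqref{finite}, and contractible loops can be lifted to the unit disk, where loops with diameter bounded below have finite mass. Following \cite{DRC}, define the local random variable
\[
T_\eps(w)=-\frac1{2\pi\eps^2}\int_0^{2\pi}e^{-2i\theta}\big(\mathcal N_{\eps,\theta}-\la\mathcal N_{\eps,\theta}\ra_\delta\big)\,d\theta .
\]

\begin{theorem}\label{ward}
The limit
\[
\la T(w)\V\ra=\lim_{\eps\to0}\,\lim_{\delta\to0}\,\prod_j\delta^{-2\Delta_j}\,\la T_\eps(w)\V\ra_\delta
\]
exists and is a holomorphic quadratic differential in $w$ on the interior of $X\setminus\bz$. For every smooth $\nu$ with compact support in that set,
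\begin{equation}\label{variation}
\frac{d}{ds}\Big|_{s=0}\phi_{X^{s\nu}}=-\frac2\pi\re\int_X\nu(w)\,\la T(w)\V\ra .
\end{equation}
As $w\to z_j$,
\begin{equation}\label{poles}
\la T(w)\V\ra=\frac{\Delta_j\,\phi_X}{(w-z_j)^2}+\frac{\partial_{z_j}\phi_X}{w-z_j}+O(1).
\end{equation}
On the sphere, $\la T(w)\V\ra$ is the sum over $j$ of these polar parts.
\end{theorem}

\noindent{\bf Proof.}
By Theorem \ref{main} and \eqref{rho}, $\log\phi_{X^\nu}$ is an analytic function of admissible $\nu$, and the disks $V_j$ may be taken as small as we like. Its derivative at $\nu=0$ has the form $-\frac2\pi\re\int\nu\,\Theta$ for a distribution $\Theta$ on the interior of $X\setminus\bz$.

Let $v$ be a smooth vector field supported in a chart and holomorphic near the marked points. In that chart, the map $z\mapsto z+sv(z)$ has Beltrami coefficient $s\bar\partial v+O(s^2)$. It identifies the deformed surface with $X$, and changes only the marked points and their local coordinates. By conformal covariance,
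\[
-\frac1\pi\int\bar\partial v\;\Theta=\sum_j\big(v(z_j)\,\partial_{z_j}\log\phi_X+\Delta_j\,v'(z_j)\big).
\]
Taking $v=0$ near the marked points, Weyl's lemma shows that $\Theta$ is holomorphic. For general $v$ the left side then equals $\sum_j\operatorname{Res}_{z_j}(v\Theta)$. So $\phi_X\Theta$ satisfies \eqref{variation} and \eqref{poles}, and on the sphere it is the sum of its polar parts by Liouville's theorem. It remains to show that the limit exists and equals $\phi_X\Theta(w)$.

Let $f=1-\re\chi$. For small $\delta$, the Mecke formula for Poisson processes gives
\begin{equation}\label{mecke}
\frac{\la T_\eps(w)\V\ra_\delta}{\la\V\ra_\delta}=\frac{\lambda}{2\pi\eps^2}\int_0^{2\pi}e^{-2i\theta}\int_\E1\{\gamma\text{ meets }\Sigma_{\eps,\theta}\}\,f\,d\mu_X\,d\theta .
\end{equation}

We trade the slit for a round hole by a Schiffer variation. Let $\psi$ be smooth, equal to $0$ for $|\zeta|\le1/2$ and to $1$ for $|\zeta|\ge1$. For small $t\in\C$, set
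\[
j_t(\zeta)=\frac\zeta2\Big(1+\sqrt{1-4t/\zeta^2}\Big),\qquad k_t=\zeta+\psi\cdot(j_t-\zeta).
\]
The Beltrami coefficient $\nu_t=-t\,\bar\partial\psi/\zeta+O(t^2)$ of $k_t$ is holomorphic in $t$ and is supported in $\{1/2\le|\zeta|\le1\}$. When $t=\eps^2e^{2i\theta}$, the map $k_t^{-1}\circ j_t$, extended by the identity, is conformal from $X\setminus\Sigma_{\eps,\theta}$ onto $X^{\nu_t}\setminus D_\eps$. It preserves $\E$ and the isotopy classes in $X\setminus\bz$. For all small $t$, define
\[
G_\eps(t)=\int_\E1\{\gamma\text{ misses }D_\eps\}\,f\,d\mu_{\nu_t},\qquad H_\eps(t)=G_0(t)-G_\eps(t).
\]
By (W1), the inner integral in \eqref{mecke} is
\begin{equation}\label{split}
G_0(0)-G_\eps(t)=H_\eps(t)-\big(G_0(t)-G_0(0)\big),\qquad t=\eps^2e^{2i\theta}.
\end{equation}

Now $G_\eps(t)$ is the mass $\M_f$ of the surface $X_\eps^{\nu_t}$. By \eqref{bers} and \eqref{L1}, the coordinates $y$ of this surface extend holomorphically to independent variables $(t,\bar t)$, and are at most $CL$ times their size. Lemma \ref{uniform} and \eqref{rho} therefore extend $H_\eps$ to a bounded holomorphic function on a bidisk of radius $c/L^2$. Thus $|\nabla^2H_\eps|\le CL^4$ for $|t|\le c/(2L^2)$. On the same disk $|H_\eps|\le C\eps^{c}$, by \eqref{onepoint}. Taylor's formula with step $\eps^{c/2}/L^2$ gives $|\nabla H_\eps|\le C\eps^{c/2}L^2$ for $|t|\le\eps^2$. Hence $H_\eps(t)=H_\eps(0)+o(\eps^2)$, uniformly in $\theta$.

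The constant $H_\eps(0)$ drops out of the integral over $\theta$. Since $G_0$ is analytic, \eqref{mecke} and \eqref{split} show that the ratio converges to
\[
-\lambda\,\partial_tG_0(0)=\partial_t\log\phi_{X^{\nu_t}}\big|_{t=0}=\frac1\pi\int\bar\partial\psi\,\frac{\Theta}{\zeta}=\Theta(w).\qquad\fbox{}
\]

\section{Reflection positivity}\label{rp}

Let $X$ be the sphere. A \emph{configuration} $\boldsymbol a$ is a finite set of points $z_j$ in the upper half-plane with real charges $\beta_j$ that sum to zero. Its reflection $\boldsymbol a^*$ has the charges $-\beta_j$ at the points $\bar z_j$. Reflection positivity requires the kernel $\phi(\boldsymbol a^*\cup\boldsymbol b)$ to be positive semidefinite.

\begin{theorem}\label{notrp}
The layering model is not reflection positive for any $\lambda>0$.
\end{theorem}

\noindent{\bf Proof.}
Suppose it is. Orient each loop arbitrarily, and let $s_{\boldsymbol a}(\gamma)$ be the total charge of $\boldsymbol a$ to the left of $\gamma$. Since $\phi(\boldsymbol a^*)=\phi(\boldsymbol a)>0$, the kernel
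\[
\frac{\phi(\boldsymbol a^*\cup\boldsymbol b)}{\phi(\boldsymbol a^*)\phi(\boldsymbol b)}
=\exp\Big(\lambda\int\big[(1-\cos s_{\boldsymbol a^*})(1-\cos s_{\boldsymbol b})-\sin s_{\boldsymbol a^*}\sin s_{\boldsymbol b}\big]\,d\mu_X\Big)
\]
equals $(e_{\boldsymbol a},e_{\boldsymbol b})$ for some vectors in a real Hilbert space. The integrand is supported on a set of finite mass, so these vectors are smooth in the charges.

Let $I_{zz'}=1\{z\text{ is left of }\gamma\}-1\{z'\text{ is left of }\gamma\}$, and fix $z_0$ in the upper half-plane. Let $u(z)$ be the derivative at $\beta=0$ of the vector with charges $\beta$ at $z$ and $-\beta$ at $z_0$. Then
\[
(u(z),e_{\boldsymbol b})=\lambda\int I_{\bar z\bar z_0}\sin s_{\boldsymbol b}\,d\mu_X,\qquad
(u(z),u(z'))=\lambda\int I_{\bar z\bar z_0}I_{z'z_0}\,d\mu_X=\frac\lambda5\log\left|\frac{(\bar z-z_0)(\bar z_0-z')}{(\bar z-z')(\bar z_0-z_0)}\right|.
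\]
The last equality follows by polarization from the fact that the renormalized mass of $I_{zz'}^2$ is $\frac25\log|z-z'|$ plus a constant, which is the 2-point function of \cite{CGK}. This kernel is harmonic in each variable. So the difference between $u(z)$ and its mean over a small circle has norm zero, and $(u(z),e_{\boldsymbol b})$ is harmonic in $z$ for every $\boldsymbol b$.

Take four points $b_1,\dots,b_4$ in the upper half-plane. We have
\[
2I_{b_1b_2}^2I_{b_3b_4}=\sin\big(\tfrac\pi2I_{b_3b_4}\big)-\sin\big(\pi I_{b_1b_2}+\tfrac\pi2I_{b_3b_4}\big),
\]
and both terms on the right have the form $\sin s_{\boldsymbol b}$. Hence
\[
g(z)=\int I_{z\bar z_0}\,I_{b_1b_2}^2\,I_{b_3b_4}\,d\mu_X
\]
is harmonic in the lower half-plane. The loops that separate both $b_1$ from $b_2$ and $b_3$ from $b_4$ have finite mass by \eqref{finite}, so $g$ is bounded and continuous on the sphere. By Theorem \ref{main}, $g$ is real analytic away from five points. It is therefore harmonic away from these points, and so it is constant. But $g(b_3)-g(b_4)=\int I_{b_1b_2}^2I_{b_3b_4}^2\,d\mu_X>0$. \fbox{}

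\section{Conclusions}

The BLS was proposed as a replacement for the disk model in the belief that local conformal invariance would remove the singularities of its correlators. We have shown that it does, on every surface, and that the reason is not integrability. Local conformal invariance allows the moduli to be changed in many separate places, and a self-avoiding loop cannot visit most of those places except at an exponential cost.

The layering model thus has analytic, modular covariant correlators in every genus, together with a local holomorphic stress-energy tensor. It is not unitary at any intensity. What still separates it from a complete CFT is its behavior at the boundary of moduli space, that is, the operator product expansion and the sewing of surfaces.

\section{Appendix. The loop measure: two lemmas}\label{appendix}

The first lemma treats a single isotopy class, using Brownian loops in a covering space. The second sums over the classes. Self-avoidance enters there through the scarcity of simple curves, in the spirit of Birman and Series \cite{BS}.

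\begin{lemma}\label{first}
Let $S$ be a hyperbolic surface with finitely many disjoint $\kappa$-regular boxes of depth $M\ge M_0$, and let $\alpha$ be a non-contractible isotopy class of simple loops in $S$. For every $m\ge1$,
\[
\mu_S(\gamma\in\alpha:\gamma\text{ meets at least $m$ cores})\le Ce^{-cMm}.
\]
Here $M_0$ is an absolute constant, and $c,C>0$ depend only on $\kappa$.
\end{lemma}

\noindent{\bf Proof.}
\emph{Lifting.} The annular cover of $S$ associated with $\alpha$ is $\mathcal A=\{x+iy:0<y<h\}/\Z$, with $h=\infty$ if $\alpha$ surrounds a cusp. A loop in $\alpha$ lifts to a non-contractible simple loop in $\mathcal A$, near which the covering map is injective. By (W1), the restriction of $\mu_S$ to $\alpha$ is dominated by the image of $\mu_{\mathcal A}$. The boxes lift to disjoint $\kappa$-regular boxes in $\mathcal A$.

Call a lifted box \emph{low} if it meets $\{y\le h/2\}$. For finite $h$, the automorphism $z\mapsto ih-z$ exchanges the two halves of $\mathcal A$. So it is enough to bound the mass of non-contractible loops that meet at least $m'=\lceil m/2\rceil$ low cores.

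On a low box $B$, the hyperbolic metric is comparable to $|dz|/y$. Hence $y$ is comparable on $B$ to a number $y_B$, the Euclidean diameter of $B$ is at most $Cy_B$, and the ring $R_1$ contains the Euclidean disk of radius $cy_B$ around each point of its middle circle. These disks are embedded in the cylinder, so $y_B\le C$. Comparing areas, at most $C2^k$ low boxes have $2^{-k}\le y_B<2^{1-k}$. Therefore
\begin{equation}\label{summable}
\sum_{B\text{ low}}y_B^{3/2}\le C .
\end{equation}

\medskip\noindent\emph{Brownian loops.} The half-cylinder $\{y>0\}/\Z$ is a punctured disk, so by (W1) our loops are outer boundaries of Brownian loops in it. If the trace of a Brownian loop contains a circuit around one of the rings of a box, its outer boundary cannot meet the core. Call a low box \emph{open} if the Brownian loop visits all its middle circles and has no such circuit in any of its rings. It suffices to bound the $\mu^{loop}$-mass of loops with diameter at least $1/2$ and at least $m'$ open boxes. We bound the mass of those for which a given box $B$ is open, and then sum over $B$.

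Let $W$ be Brownian motion killed at $y=0$. A \emph{trial} in a ring is a run of $W$ from the middle circle until it leaves the ring. It \emph{succeeds} if it makes a circuit around the ring. By conformal invariance, this has an absolute probability $p>0$, whatever the past.

Let $R$ be the first ring of $B$ and $\Gamma$ its middle circle. Start $W$ at $z\in\partial R$, and let $[s_j,t_j]$, $j\ge1$, be the successive trials in $R$. On loops that meet both $\Gamma$ and $\partial R$,
\[
\mu^{loop}=\sum_{j\ge1}\frac1j\int_{\partial R}\mathbf P_z\big(W[0,t_j]\in\cdot\,,\;W_{t_j}\in dz\big).
\]
This is the usual decomposition of the loop measure into round trips (\emph{cf.} \cite[Section 2]{D1}). To check it, weight both sides by the duration and re-root at a uniformly chosen time. By the strong Markov property, each side becomes the area integral over $z'$ of the Green measure on paths from $z'$ to $z'$, a loop with $j$ round trips arising $j$ times from the $j$th term.

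Given the path up to $s_j$, the density of $W_{t_j}$ in the coordinate of the box is bounded by an absolute constant. Moreover, the last piece $W[s_j,t_j]$ stays in $\bar R$. The mass in question is therefore at most $C\sum_j\sup_z\mathbf P_z(E_j)$, where $E_j$ is the event that $W$ survives until $s_j$ and, before that time,
\begin{itemize}
\item the first $j-1$ trials in $R$ fail;
\item $W$ reaches distance $1/4$ from $z$ (we impose this only when $y_B$ is small);
\item for at least $m'$ low boxes, a first trial takes place and fails in each of the rings $R_2,\dots,R_M$.
\end{itemize}

\medskip\noindent\emph{Three bounds on $\mathbf P_z(E_j)$.} The first condition gives the bound $(1-p)^{j-1}$.

The second gives $Cy_B^2$, which is trivial unless $y_B$ is small. In that case, the chance of reaching distance $1/4$ before being killed is at most $Cy_B$. The chance of then returning to $B$ is also at most $Cy_B$, because the Green function with pole in $B$ is at least $c$ on $B$ and at most $Cy_B$ at that distance.

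For the third, give $B$ the number $0$. Number the other low boxes $1,2,\dots$ in the order in which $W$ first hits the middle circle of their first ring. The function $\sqrt y$ is superharmonic. At each such first hit, run $W$ until it leaves the disk of radius $cy$ around its position, chosen small enough to lie in the ring. By strict concavity and scaling, this run multiplies the expectation of $\sqrt y$ by at most $1-c$. The runs are disjoint in time, and $y$ is comparable to $y_B$ both at $z$ and on $\Gamma$. By optional stopping, the probability that $W$ hits $\Gamma$ after $k$ such runs is at most $C(1-c)^k$.

On the other hand, fix $m'$ of the numbers $0,\dots,k$. Trials in different rings are disjoint in time, and the number of a box is known before any trial in its rings $R_2,\dots,R_M$ begins. So the probability that the first trials in all these rings take place and fail is at most $(1-p)^{(M-1)m'}$. Taking $k=Mm'$, we obtain for $M\ge M_0$
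\[
\mathbf P_z(E_j)\le C(1-c)^{Mm'}+\binom{Mm'+1}{m'}(1-p)^{(M-1)m'}\le Ce^{-cMm'},
\]
since the binomial coefficient is at most $(e(M+1))^{m'}$.

The geometric mean of the three bounds, with weights $\frac18,\frac34,\frac18$, is
\[
C(1-p)^{(j-1)/8}\,y_B^{3/2}\,e^{-cMm'/8}.
\]
Summing over $j$, and over $B$ by \eqref{summable}, completes the proof. \fbox{}

\begin{lemma}\label{second}
In the setting of Section \ref{boxes}, there are $M$, $K$ and $c>0$ such that \eqref{finite}, \eqref{onepoint} and \eqref{many} hold.
\end{lemma}

\noindent{\bf Proof.}
\emph{Geometry of $S_q$.} Give $S_q$ first its equilateral complex structure. By Schwarz reflection, its hyperbolic metric makes every small triangle an ideal triangle, and neighboring triangles are mirror images. The boxes $B_k$ are then $\kappa$-regular with an absolute $\kappa$.

The degrees of the vertices are bounded by some $D$ that does not depend on $q$. Lift a vertex of degree $D'\le D$ to $\infty$, so that the adjacent triangles have vertices $(k,k+1,\infty)$. A simple closed geodesic stays below height $D$, since otherwise its lift would cross its own translate by $D'$. Each passage through a triangle therefore has length at least $1/D$. If the geodesic crosses the edge $e$ exactly $J_e$ times, its length is at least $\sum_eJ_e/D$, and the numbers $J_e$ determine its isotopy class.

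For admissible $\nu$, the surface $S_q^\nu$ is quasiconformal to the equilateral one, with dilatation bounded independently of $q$ and $\nu$. The geodesic lengths $\ell(\alpha)$ change by a bounded factor, because the moduli of the annular covers do. By the Schwarz lemma for quasiconformal maps \cite{Ahl,Nag}, the boxes remain $\kappa$-regular with a uniform $\kappa$, provided $\nu$ vanishes on their rings. There are $O(N)$ edges and vertices. Setting $\ell(\alpha)=0$ for the class surrounding a vertex, we get
\begin{equation}\label{count}
\sum_\alpha e^{-\ell(\alpha)/4}\le CN+\prod_e\sum_{J_e\ge0}e^{-cJ_e}\le C^N,
\end{equation}
where $\alpha$ runs over the non-contractible classes of simple loops in $S_q$.

Almost every loop of $\E$ avoids the vertices. It is non-contractible in $S_q$, because the vertices include the marked points and points of every cap.

\medskip\noindent\emph{Proof of \eqref{many} and \eqref{onepoint}.}
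Lifting to the annular cover and using (W3), the class $\alpha$ has mass at most $Ce^{-\ell(\alpha)/2}$ if $\ell(\alpha)\ge1$. Take the geometric mean of this bound and that of Lemma \ref{first}, or the latter alone if $\ell(\alpha)<1$. Summing over $\alpha$ by \eqref{count}, the loops of $\E$ that meet at least $m\ge1$ cores have mass at most
\[
C^Ne^{-cMm}.
\]
With $m=\lceil N/2\rceil$ and $M$ large, this proves \eqref{many}.

Next take $q=m=1$ and the single box $\{|\zeta|\le1/2\}$, of depth $\lfloor\log_4(1/(2\eps))\rfloor$. Its core contains $D_\eps$, so the same argument gives \eqref{onepoint} for small $\eps$. For the remaining $\eps$ it follows from \eqref{finite}.

\medskip\noindent\emph{Proof of \eqref{finite}.}
Take $q=1$. The classes that do not surround a single vertex have $\ell(\alpha)\ge c$, and their total mass is bounded by (W3) and \eqref{count}. Each cap contains two vertices, so a loop of $\E$ that surrounds a single vertex must surround some $z_j$. It lifts to the punctured disk that covers $S_1^\nu$ at that cusp. The loop is not contained in $V_j$, so by quasiconformal distortion its lift leaves a disk around the puncture whose radius is bounded below uniformly in $\nu$. These lifts have bounded mass by (W2). \fbox{}

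\end{document}
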